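# Central extensions of quasi-hom-Lie algebras: a proof by one projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson and Silvestrov characterized central extensions of quasi-hom-Lie algebras by three "2-cocycle-like" identities. We show that these identities are the three axioms of the extension with one projection applied, and that the projection does not change their values. This gives necessity, sufficiency and independence of the section at once, with no expansion of iterated brackets and no change-of-section calculation. The same projection classifies the extensions. The proof works over any field.

## 1. Known results and what is new

The main theorem of Larsson and Silvestrov [LS] gives necessary and sufficient conditions for a central extension of one quasi-hom-Lie algebra by another. Their Theorem 7 is necessity, together with independence of the section. Theorem 9 is sufficiency, and Theorem 8 is the accompanying classification. All numbers refer to the arXiv version. These results generalize the Lie case [CE], the central extensions of colour Lie algebras in [SZ], and the hom-Lie case [HLS, §2.4].

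The proof in [LS] is the only one I know in this generality. It substitutes formulas such as $[sx,sy]=s[x,y]+g(x,y)$ into each of the three axioms, expands from the inside out, and cancels. A fourth calculation handles a change of section. Three more expansions prove the converse.

Later treatments cover special cases or neighbouring settings.

- The shortest I know is that of Yuan and You [YY, §2]. It treats one-dimensional extensions of Hom-Lie algebras whose twisting map splits, by expanding the axioms on a direct sum.
- Casas and García-Martínez [CG] treat abelian extensions of Hom-Lie algebras that have a section commuting with the twisting map.
- Wires [W, §3] treats all varieties of modules with multilinear operations, by a recursive expansion of terms. This does not directly cover the present setting, where $\omega(u,v)$ is only partially defined and need not be linear in $u,v$.

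**What is new** is the proof. We apply a projection to the *outermost* operation of each term and leave its arguments unexpanded. The seven calculations of [LS] are replaced by one identity (the Lemma in §3), which holds whether or not the axioms do. No outside result is used.

We also obtain exact criteria for the finer equivalences (Theorem 2) and a criterion with no hypothesis on the section (the Remark in §3). The printed Theorems 8 and 9 each need a small correction. Section 5 gives these corrections, with counterexamples showing that they cannot be avoided.

Writing a cocycle as a projected bracket is an old idea. It is the formula for curvature in terms of a connection form, and it is used, for example, in [AM]. The point here is that the same projection accounts for both twisting maps and for $\omega$, and so gives the whole theorem.

## 2. Statement

Fix a field $k$. A *structure* is a vector space $V$ with a bilinear bracket, linear maps $\alpha,\beta:V\to V$, and an arbitrary map $\omega:D_V\to\operatorname{End}(V)$, where $D_V\subseteq V\times V$. Put

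$$
\begin{aligned}
S(u,v)&=[u,v]-\omega(u,v)[v,u],\\
T(u,v)&=[\alpha u,\alpha v]-\beta\alpha[u,v],\\
J(u,v,w)&=\sum_{\rm cyc}\omega(w,u)\Big([\alpha u,[v,w]]+\beta[u,[v,w]]\Big).
\end{aligned}
$$

The structure is a *quasi-hom-Lie algebra* (qhl-algebra) if $S=T=J=0$. Throughout, an identity is required at all arguments for which the values of $\omega$ occurring in it are defined.

Fix qhl-algebras $L$ and $A$, with zero bracket on $A$. Consider a structure $E$ and an exact sequence of vector spaces

$$0\to A\to E\xrightarrow{\ \pi\ }L\to0 .$$

We regard $A$ as a subspace of $E$. **The letters $u,v,w$ denote elements of $E$, and $x,y,z$ denote their images in $L$.** Call $E$ a *pre-extension* if the following hold.

- **(E1)** $[A,E]=[E,A]=0$.
- **(E2)** $\pi$ preserves the bracket, $\alpha$ and $\beta$. If $(u,v)\in D_E$, then $(x,y)\in D_L$ and $\pi\,\omega(u,v)=\omega(x,y)\,\pi$.
- **(E3)** $\alpha_E$ and $\beta_E$ restrict to $\alpha_A$ and $\beta_A$. For $(a,b)\in D_E\cap D_A$, the map $\omega_E(a,b)$ restricts to $\omega_A(a,b)$.

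A *central extension* of $L$ by $A$ is a pre-extension that is a qhl-algebra. By (E2), each $\omega(u,v)$ preserves $A$. We write $\tau(u,v)$ for its restriction to $A$.

A linear section $s$ of $\pi$ is *admissible* if

$$\omega(u,v)\,s=s\,\omega(x,y)\qquad\text{for }(u,v)\in D_E. \tag{1}$$

The existence of such a section is the standing assumption (4.2) of [LS]. As there, the *data* $(g,f,h)$ of a section are defined by

$$[u,v]=s[x,y]+g(x,y),\qquad \alpha_E=s\alpha_L\pi+f,\qquad \beta_E=s\beta_L\pi+h. \tag{2}$$

The first formula makes sense because, by (E1), $[u,v]$ depends only on $x$ and $y$. The three cocycle expressions of [LS] are

$$
\begin{aligned}
C_1&=g(x,y)-\omega(u,v)\,g(y,x),\\
C_2&=g(\alpha x,\alpha y)-h\Big(s\alpha[x,y]+f\big(s[x,y]+g(x,y)\big)\Big),\\
C_3&=\sum_{\rm cyc}\omega(w,u)\Big(g(\alpha x,[y,z])+h\big(s[x,[y,z]]+g(x,[y,z])\big)\Big).
\end{aligned}
$$

**Theorem 1** ([LS, Theorems 7 and 9]).

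**(a) Necessity.** *Let $E$ be a central extension with an admissible section. Then $g:L\times L\to A$ is bilinear, $f,h:E\to A$ are linear,*

$$f|_A=\alpha_A,\qquad h|_A=\beta_A, \tag{3}$$

*and $C_1=C_2=C_3=0$.*

**(b) Independence.** *In any pre-extension, the values of $C_1,C_2,C_3$ at $u,v,w$ are the same for all admissible sections and their data.*

**(c) Sufficiency.** *Let $E=L\oplus A$, with the canonical $\pi$ and $s$. Choose*

- *a bilinear map $g:L\times L\to A$;*
- *linear maps $f,h:E\to A$ satisfying (3);*
- *a set $D_E\subseteq E\times E$ mapping into $D_L$;*
- *a map $\tau:D_E\to\operatorname{End}(A)$ agreeing with $\omega_A$ on $D_E\cap D_A$.*

*Put $\omega(u,v)=\omega(x,y)\oplus\tau(u,v)$. Then the formulas (2) make $E$ a central extension if and only if $C_1=C_2=C_3=0$.*

The construction in [LS] is the case $\tau(sx+a,sy+b)=\omega_A(a,b)$ of (c).

## 3. Proof

**Lemma.** *In a pre-extension with an admissible section,*

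$$(C_1,C_2,C_3)=(S,T,J).$$

*Proof.* Let $r=\mathrm{id}-s\pi$, a projection of $E$ onto $A$. By (E2), the definitions (2) say that

$$g(x,y)=r[u,v],\qquad f=r\alpha,\qquad h=r\beta. \tag{4}$$

By (1) and (E2), each $\omega(u,v)$ commutes with $s\pi$, and hence with $r$. By (2), the argument of $h$ in $C_2$ is $\alpha[u,v]$, and its argument in $C_3$ is $[u,[v,w]]$. Therefore

$$
\begin{aligned}
C_1&=r[u,v]-\omega(u,v)\,r[v,u]=rS,\\
C_2&=r[\alpha u,\alpha v]-r\beta\alpha[u,v]=rT,\\
C_3&=\sum_{\rm cyc}\omega(w,u)\Big(r[\alpha u,[v,w]]+r\beta[u,[v,w]]\Big)=rJ.
\end{aligned}
$$

By (E2), $\pi$ sends $S,T,J$ to the same expressions in $L$, which vanish. So $r$ fixes $S,T,J$. ∎

*Proof of Theorem 1.*

(a) By (4), $g$ is bilinear, $f$ and $h$ are linear, and all three take values in $A$. Equation (3) follows from (4) and (E3). The Lemma gives $C_1=C_2=C_3=0$.

(b) The expressions $S,T,J$ do not involve a section.

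(c) The bracket defined by (2) is bilinear in $x,y$, which gives (E1). Taking $L$-components gives (E2). Equation (3) and the condition on $\tau$ give (E3). The section $s$ is admissible because $\omega$ is block diagonal, and its data are $(g,f,h)$ by construction. Now apply the Lemma. ∎

**Remark (arbitrary sections).** Admissibility was used only to move $r$ past $\omega$. For any linear section, put $\kappa(u,v)=r\,\omega(u,v)\,s$. Since $\omega(u,v)$ preserves $A$, we have

$$r\,\omega(u,v)=\omega(u,v)\,r+\kappa(u,v)\,\pi.$$

The same proof then gives

$$
\begin{aligned}
S&=C_1-\kappa(u,v)[y,x],\\
T&=C_2,\\
J&=C_3+\sum_{\rm cyc}\kappa(w,u)\Big([\alpha x,[y,z]]+\beta[x,[y,z]]\Big).
\end{aligned}
$$

So a pre-extension is a central extension exactly when these right-hand sides vanish, even if it has no admissible section.

## 4. Classification

In this section, as in [LS], all extensions are central and have admissible sections. Primes denote the objects attached to a second extension $E'$.

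A *comparison map* is a linear map $\varphi:E\to E'$ with $\varphi|_A=\mathrm{id}$ and $\pi'\varphi=\pi$. It is a *weak equivalence* if it preserves brackets. It is a *strong equivalence* if it also intertwines $\alpha$ and $\beta$.

Call $g$ a *cocycle* if $C_1=C_2=C_3=0$ for some choice of the other objects in Theorem 1(c). A *coboundary* is a map $(x,y)\mapsto\xi[x,y]$ with $\xi:L\to A$ linear.

**Theorem 2** (containing [LS, Theorem 8]). *The comparison maps are exactly the bijections*

$$\varphi(sx+a)=s'x+a-\xi x,\qquad \xi\in\operatorname{Hom}(L,A).$$

*Such a map*

1. *preserves brackets if and only if $g'(x,y)=g(x,y)-\xi[x,y]$;*
2. *intertwines $\alpha$ and $\beta$ if and only if $f'\varphi=f-\xi\alpha\pi$ and $h'\varphi=h-\xi\beta\pi$;*
3. *satisfies $\omega'(\varphi u,\varphi v)\varphi=\varphi\,\omega(u,v)$, at a pair where both sides are defined, if and only if*
$$\tau'(\varphi u,\varphi v)=\tau(u,v)\quad\text{and}\quad\tau(u,v)\,\xi=\xi\,\omega(x,y).$$

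*The assignment $E\mapsto g$ induces a bijection from weak equivalence classes to cocycles modulo coboundaries.*

*Proof.* A comparison map is determined by $\varphi s$. This can be any section of $\pi'$, that is, any map $s'-\xi$. This proves the first assertion and shows that $r'\varphi=r-\xi\pi$.

In each intertwining equation, the two sides have the same image under $\pi'$. So they are equal exactly when their images under $r'$ agree. By (4), and because the projections commute with $\omega$ and $\omega'$, these images are as follows.

| Operation | $\varphi$ applied first | $\varphi$ applied last |
|---|---|---|
| bracket | $g'(x,y)$ | $g(x,y)-\xi[x,y]$ |
| $\alpha$ | $f'\varphi$ | $f-\xi\alpha\pi$ |
| $\beta$ | $h'\varphi$ | $h-\xi\beta\pi$ |
| $\omega$ | $\tau'(\varphi u,\varphi v)(r-\xi\pi)$ | $\tau(u,v)r-\xi\,\omega(x,y)\pi$ |

This proves 1 and 2. Restricting the last row to $A$ and to $s(L)$ proves 3.

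The isomorphism $(\pi,r):E\to L\oplus A$ puts any extension in the form of Theorem 1(c), so its $g$ is a cocycle. By the same theorem, every cocycle occurs. By 1, for any choice of admissible sections, two extensions are weakly equivalent exactly when their cocycles differ by a coboundary. ∎

The definition of equivalence in [LS, §4.1] also asks that $\varphi$ respect $\omega$, although the proof there checks only the bracket. Theorem 2 covers this reading too. Fix $D_E$ and $\tau$ on $L\oplus A$. Allow only those $\xi$ for which $\varphi$ maps $D_E$ onto itself and satisfies condition 3. By 1 and 3, the classes of extensions with this $\omega$ correspond bijectively to the cocycles for this $\omega$, modulo the coboundaries of the allowed $\xi$. When all the maps $\omega$ are everywhere $-\mathrm{id}$, every $\xi$ is allowed.

## 5. Comparison with the printed statements

Nothing in this section is needed for the proofs. The examples are in characteristic zero, as in [LS].

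The conditions of Theorem 1 match those of [LS] as follows.

| Here | Theorem 7 of [LS] | Theorem 9 of [LS] |
|---|---|---|
| (3) | (4.11), (4.12) | (4.24), (4.25) |
| $C_1=0$ at $u=sx,\ v=sy$ | $g$ is $\omega$-alternating | $g$ is $\omega$-alternating |
| $C_2=0$ | (4.13) | (4.26) |
| $C_3=0$ | (4.14) | (4.27) |

Two conventions used in [LS] have been made explicit. Centrality is two-sided: their computation of the bracket sets both $[sx,b]$ and $[a,sy]$ to zero. Also, $D_E$ maps into $D_L$: their Remark 3 presupposes this, and they use it to cancel the Jacobi sum of $L$.

**In Theorem 9, alternation must hold at all lifts.** The printed hypothesis imposes $C_1=0$ only at pairs $(sx,sy)$. Under the printed hypotheses, the Lemma gives $T=J=0$ and

$$[u,v]=\omega(sx,sy)[v,u].$$

These are exactly the identities verified in [LS]. The last one is the axiom $S=0$ when $\omega(u,v)=\omega(sx,sy)$, as for hom-Lie algebras, but not in general.

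For a counterexample, take $L=k^2$ and $A=k$, with zero brackets, $\alpha=\beta=\mathrm{id}$ and full domains. Let $\omega_L=-\mathrm{id}$. Let $\omega_A(0,0)=-1$, and let $\omega_A(a,b)=1$ otherwise. Take $g=\det$ and $f=h=r$, with $\tau$ chosen as in [LS]. All the printed hypotheses hold. Yet for $u=(e_1,1)$ and $v=(e_2,0)$ we get $S(u,v)=(0,2)\ne0$. By Theorem 1(c), requiring $C_1=0$ on all of $D_E$ is precisely the condition needed.

**In Theorem 8, cocycles must satisfy $C_2=0$.** The printed definition of a 2-cocycle-like map involves only $C_1$ and $C_3$. What [LS] proves is that two extensions are weakly equivalent exactly when their maps $g$ differ by a coboundary. This is part 1 of Theorem 2. Surjectivity fails without $C_2$.

For a counterexample, take $L=k^2$ and $A=k$ with zero brackets. Let $\alpha_L=0$, let $\beta_L,\alpha_A,\beta_A$ be identity maps, and let all $\omega$ be $-\mathrm{id}$. Then $g=\det$ satisfies $C_1=C_3=0$, and every coboundary is zero. But (3) forces $C_2=-g\neq0$ for every $f$ and $h$, so no extension has this class.
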